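\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cpc}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of entropic repulsion and freezing\\
for the vector-valued Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korzhenkova and Sep\'ulveda showed that when the planar vector-valued Gaussian
free field is conditioned to avoid a ball, its norm rises to $2\log n$ and its
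spins align. We give a short, self-contained proof of both statements, and of
their theorem that the range of the unconditioned field has no holes. The proof
consists of one second moment estimate, a coupling supplied by Talagrand's
transport inequality, and the expansion of a square. It also gives alignment at
macroscopic distances and the cost of the conditioning, which Pei recently
deduced from the repulsion theorem.
\end{abstract}

\section{Introduction}

The spin $O(N)$ model is closely tied to the $N$-component Gaussian free field
(GFF). Given the norms of the field, its directions form a spin $O(N)$ model in
which the coupling on an edge is proportional to the product of the norms at its
two ends (see \cite{AGS}). Large norms thus correspond to low temperature. This
led Korzhenkova and Sep\'ulveda \cite{KS} to condition the planar field to stay
outside a ball at every site of a macroscopic domain.

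They proved that the norm is then pushed to height $2\log n$ at most sites, as
happens for a scalar field above a hard wall \cite{BDG}. They also proved that
the spins align: at all distances if $N=1$, and at distances up to $n^\nu$, for
any $\nu<1$, if $N\ge2$. Their argument uses the hard-wall theorems of
\cite{BDG}, a vector adaptation of Daviaud's multiscale analysis of high points
\cite{Dav}, the FKG inequality, gradient estimates for Green's functions and, for
$N=1$, a study of sign interfaces. Pei \cite{Pei} later obtained alignment at all
distances for $N\ge2$, by combining their repulsion theorem with a large
deviation principle.

The aim of this paper is to prove these results from scratch and without those
tools. Apart from textbook facts on the GFF, random walks and Sobolev spaces, we
use only Talagrand's transport inequality for the Gaussian measure.

\subsection*{Overview of main results}

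Let $\Lambda=[-1/2,1/2]^2$ and $\Lambda_n=n\Lambda\cap\Z^2$. Fix $N\ge1$, and
let $\phi\sim\P_n$ be the $\R^N$-valued Dirichlet GFF on $\Lambda_n$, normalized
so that each coordinate of $\phi(0)$ has variance $\log n+O(1)$. We begin with
the range of the unconditioned field.

\begin{theorem}[No holes in the range]\label{thm:range}
Let $\eps,\rho>0$ and $s_n=n^{1-o(1)}$. Uniformly over lattice squares
$Q\subset\Lambda_n$ of side at least $s_n$,
\[
 \P_n\Big[\min_{x\in Q}|\phi(x)-t|<\rho\ \text{ for all } t\in\R^N
 \text{ with } |t|\le(2-\eps)\log n\Big]\xrightarrow{n\to\infty}1 .
\]
\end{theorem}

The no-hole theorem of \cite{KS} concerns one target $t$ at a time, in a disc of
radius $r_nn$ with $\log(1/r_n)=o(\log n)$. It follows by taking for $Q$ a square
of side $\lfloor r_nn/2\rfloor$ in that disc.

Now let $D$ be a non-empty open set with smooth boundary whose closure lies in
the interior of $\Lambda$, and put $D_n=nD\cap\Z^2$. Let $I\subset\R^N$ be a
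Borel set which has non-empty interior and is contained in a half-space. The case
of interest is a ball. Define
\begin{gather*}
 \Omega_n=\{\phi(x)\notin I\text{ for all }x\in D_n\},\\
 \cpc_\Lambda(D)=\tfrac12\inf\big\{\|\nabla u\|_{L^2(\Lambda)}^2:
 u\in H^1_0(\Lambda),\ u\ge1\text{ a.e.\ on }D\big\}.
\end{gather*}

\begin{theorem}[Entropic repulsion of the norm]\label{thm:repulsion}
For all $\beta,\eps>0$, all but $o(n^2)$ sites $x\in D_n$ satisfy
\[
 \P_n\bigg[\frac{|\phi(x)|}{\log n}\in(2-\beta,2+\beta)\,\bigg|\,\Omega_n\bigg]
 >1-\eps .
\]
Moreover, $\log\P_n[\Omega_n]/\log^2n\to-\frac2\pi\cpc_\Lambda(D)$.
\end{theorem}

\begin{theorem}[Freezing of spins]\label{thm:freezing}
There are sets $\tilde D_n\subset D_n$ with $|D_n\setminus\tilde D_n|=o(n^2)$
such that
\[
 \min_{x,y\in\tilde D_n}\E_n\bigg[\frac{\phi(x)}{|\phi(x)|}\cdot
 \frac{\phi(y)}{|\phi(y)|}\,\bigg|\,\Omega_n\bigg]\xrightarrow{n\to\infty}1 .
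\]
\end{theorem}

These statements contain the three main theorems of \cite{KS} on the massless
field. The absence of a restriction on $|x-y|$ and the value of the cost are due
to \cite{KS} for $N=1$ and to \cite{Pei} for $N\ge2$. We do not treat the massive
field, which is the subject of a separate part of \cite{KS}.

The proof has three ingredients.
\begin{enumerate}
\item A GFF in a box of side $k$ comes close to a prescribed target with
probability at least $k^{-o(1)}$, even if the target \emph{varies arbitrarily
from site to site}. This allows us to absorb the harmonic part of the Markov
decomposition into the target, so its regularity plays no role.
Theorem~\ref{thm:range} follows.
\item By Talagrand's inequality, the conditioned field is an
\emph{unconditioned} GFF plus a random shift of mean energy $O(\log^2n)$. Such a
shift is almost constant on most squares of side $n/\log^3n$. By
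Theorem~\ref{thm:range}, that constant must have norm at least $(2-o(1))\log n$.
\item A shift of this size already uses all the available energy. An exact
identity turns this observation into the upper bound on the norm and the
alignment of the spins.
\end{enumerate}

Several ideas are borrowed. Deriving repulsion from the absence of holes is the
strategy of \cite{KS}, and viewing freezing as rigidity in the capacity problem
is that of \cite{Pei}. The truncated second moment method goes back to Bramson
\cite{Bra}, and our truncation is in the spirit of Berestycki \cite{Ber}.
Amplifying a probability by means of independent boxes, and bounding
$\P_n[\Omega_n]$ from below by a shift, are standard \cite{BDZ,BDG,Dav}. The
field is tested against equilibrium measures in \cite{Szn,CN,FLW}, and
Talagrand's inequality is applied to nonlinear large deviations in \cite{Aug}.
What we add is the use of site-dependent targets, the coupling argument of the
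second step, and the identity \eqref{eq:identity} in place of a large deviation
principle.

\subsection*{Outline}
Section~\ref{sec:setup} collects standard facts. Sections~\ref{sec:range},
\ref{sec:repulsion} and~\ref{sec:freezing} carry out the three steps in order.
The proofs of Theorems~\ref{thm:repulsion} and~\ref{thm:freezing} are completed
together in the last of them.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Notation and definitions}

We write $L=\log n$ and always take $n$ large. Positive constants $c,C$ may
change from line to line, and depend only on $N,D,I$ and the fixed parameters
$\eps,\rho$. A square of side $s$ is a translate of $\{1,\dots,s\}^2$, and
$B_r(x)=\{y\in\Z^2:|y-x|_\infty<r\}$. For finitely supported functions on $\Z^2$,
with values in $\R$ or $\R^N$, let
\[
 \En(f,g)=\frac1{2\pi}\sum_{\{x,y\}\text{ edge}}
 \big(f(x)-f(y)\big)\cdot\big(g(x)-g(y)\big),\qquad \En(f)=\En(f,f).
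\]
We write $\En_Q(f)$ for the same sum restricted to edges with both ends in $Q$.

For finite $V\subset\Z^2$, the GFF on $V$ is the standard Gaussian vector of the
Euclidean space of functions $\Z^2\to\R^N$ vanishing outside $V$, with inner
product $\En$. This is the normalization of \cite{KS}. The $N$ coordinates are
independent. Their covariance $G_V$ is $\pi/2$ times the Green's function of
simple random walk killed outside $V$. With
$G_V\nu(x)=\sum_yG_V(x,y)\nu(y)$, every $f$ vanishing outside $V$ satisfies
\begin{equation}\label{eq:duality}
 \En(f,G_V\nu)=\sum_{x\in V}f(x)\cdot\nu(x).
\end{equation}
We abbreviate $G=G_{\Lambda_n}$.

We use the \emph{domain Markov property} \cite[Lemma 3.1]{Bis}: if $\phi$ is the
GFF on $V$ and $U\subset V$, then $\phi=h+\phi^U$, where $h$ is the conditional
expectation of $\phi$ given its values outside $U$, and $\phi^U$ is a GFF on $U$
independent of those values. The restrictions of $\phi^U$ to different connected
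components of $U$ are independent.

\subsection{Green's function, capacity and transport}

The following bounds are standard:
\begin{gather}
 \log\dist(x,V^c)-C\le G_V(x,x)\le\log(1+\diam V)+C\qquad(x\in V),
 \label{eq:diag}\\
 \max_x\sum_yG(x,y)\le Cn^2,\qquad\qquad \min_{x,y\in D_n}G(x,y)\ge c.
 \label{eq:green}
\end{gather}
For \eqref{eq:diag}, compare $V$ with discs and use \cite[Theorem 1.6.6]{Law}.
The first bound in \eqref{eq:green} is the bound on the mean exit time of
$\Lambda_n$. For the second, \cite[Proposition 1.6.7]{Law} gives
$G(\cdot,y)\ge c$ on a disc of radius $cn$ around $y$, and a walk from $x$ reaches
this disc before leaving $\Lambda_n$ with probability bounded below.

We need two consequences of Poincar\'e-type inequalities. First, by
\eqref{eq:green} the eigenvalues of $G$ are at most $Cn^2$, so
\begin{equation}\label{eq:poincare}
 \sum_x|f(x)|^2\le Cn^2\En(f)\qquad\text{if $f$ vanishes outside }\Lambda_n.
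\end{equation}
Second, on a square $Q$ of side $s\ge2$, the average $f_Q$ of $f$ satisfies
$\sum_{x\in Q}|f(x)-f_Q|^2\le Cs^2\En_Q(f)$. Hence
$|f_{Q'}-f_Q|\le C\En_Q(f)^{1/2}$ for every subsquare $Q'$ of side
$\lceil s/2\rceil$. Halving repeatedly down to a single site gives
\begin{equation}\label{eq:osc}
 \max_{x,y\in Q}|f(x)-f(y)|\le C\,\En_Q(f)^{1/2}\log s .
\end{equation}

Set $\kappa=\cpc_\Lambda(D)/\pi\in(0,\infty)$. The next lemma is the usual
discrete approximation of capacity.

\begin{lemma}\label{lem:cap}
Consider sequences of functions $u_n:\Z^2\to\R$ vanishing outside $\Lambda_n$.
\begin{enumerate}
\item[(a)] For each $\delta>0$ there is such a sequence with $u_n=1$ on $D_n$ and
$\limsup\En(u_n)\le\kappa+\delta$.
\item[(b)] If $0\le u_n\le1$ and $u_n=1$ at all but $o(n^2)$ sites of $D_n$, then
$\liminf\En(u_n)\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $u$ by $u\wedge1$, we may assume $u=1$ on $D$ in the definition of
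$\cpc_\Lambda(D)$. Since $\partial D$ is smooth, such a $u$ is an $H^1$-limit of
smooth functions that equal $1$ on $D$ and have compact support in the interior
of $\Lambda$. For a smooth function $u$ of this kind, $u_n=u(\cdot/n)$ satisfies
$2\pi\En(u_n)\to\|\nabla u\|_2^2$.

(b) Cut each cell of $n^{-1}\Z^2$ along a diagonal, and let $\bar u_n$ be the
piecewise affine interpolation of $x/n\mapsto u_n(x)$. Then
$\|\nabla\bar u_n\|_2^2=2\pi\En(u_n)$. If the lower limit is finite, pass to a
subsequence which attains it and along which $\bar u_n\to u$ weakly in
$H^1(\R^2)$. The limit vanishes outside $\Lambda$, so $u\in H^1_0(\Lambda)$. Also
$u=1$ a.e.\ on $D$, because $\bar u_n=1$ on $D$ outside a set of area $o(1)$.
Weak lower semicontinuity gives
$\liminf2\pi\En(u_n)\ge\|\nabla u\|_2^2\ge2\pi\kappa$.
\end{proof}

Finally, we recall Talagrand's inequality \cite[Theorem 1.1]{Tal}. It says that
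the squared quadratic transport distance to the standard Gaussian measure is at
most twice the relative entropy. For a conditioned measure it reads as follows.

\begin{theorem}[Talagrand]\label{thm:T2}
Let $\gamma$ be the standard Gaussian measure on a finite-dimensional Euclidean
space, and let $\gamma(A)>0$. There is a coupling of $X\sim\gamma(\,\cdot\mid A)$
and $Y\sim\gamma$ such that $\E\|X-Y\|^2\le-2\log\gamma(A)$.
\end{theorem}

\section{Range of the vector-valued field}\label{sec:range}

Theorem~\ref{thm:range} rests on the following estimate, in which the set $S$ and
the target $v$ need no regularity.

\begin{proposition}[Hitting a site-dependent target]\label{prop:hit}
Let $\rho>0$, let $k$ be a sufficiently large power of $2$, and put
$\ell=\log k$. Let $\xi$ be the GFF on $B_{2k}(0)$. For every $S\subset B_k(0)$
and every $v:S\to\R^N$ with $|v|\le2\ell$,
\[
 \P\big[\,|\xi(x)-v(x)|<\rho\text{ for some }x\in S\,\big]
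 \ge\frac{|S|}{k^2}\,e^{-C\ell^{2/3}} .
\]
Here $C$ and the threshold for $k$ depend only on $N$ and $\rho$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:range} assuming Proposition~\ref{prop:hit}]
We may assume $\eps<1$. Let $s\ge s_n$ be the side of $Q$, and let $k$ be the
power of $2$ in $[n^{1-\eps/4},2n^{1-\eps/4})$. Let $U$ be the union of those
boxes $B_{2k}(z)$, $z\in4k\Z^2$, that lie in $Q$; no two of them are adjacent.
Let $W$ be the union of their cores $B_k(z)$. Since $k=o(s)$, we have
$|W|\ge s^2/5$. Write $\phi=h+\phi^U$ and put
\[
 S=\{x\in W:|h(x)|\le\eps L/2\}.
\]
By \eqref{eq:diag}, $\E_n|h(x)|^2\le\E_n|\phi(x)|^2\le CL$. So
$\E_n|W\setminus S|\le C|W|/L$, and $|S|\ge s^2/10$ with probability at least
$1-C/L$.

Condition on such an $h$ and fix $t$ with $|t|\le(2-\eps)L$. On $S$, the target
$v=t-h$ satisfies $|v|\le(2-\eps/2)L\le2\log k$. Apply
Proposition~\ref{prop:hit}, with radius $\rho/2$, to $\phi^U$ in each box. The
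boxes are independent, so
\[
 \P_n\Big[\min_{x\in Q}|\phi(x)-t|\ge\rho/2\,\Big|\,h\Big]
 \le\exp\Big(-\frac{|S|}{k^2}e^{-CL^{2/3}}\Big)\le\exp\big(-n^{\eps/3}\big).
\]
A union bound over a $\rho/2$-net of $\{|t|\le(2-\eps)L\}$ with $O(L^N)$ points
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
Let $r$ range over the radii $1,2,4,\dots,k$. For $y\in S$, the box $B_r(y)$ lies
in $B_{2k}(0)$. Let $\xi_r(y)=\xi^{B_r(y)}(y)$, which is independent of the field
outside $B_r(y)$. By \eqref{eq:diag}, each coordinate of $\xi_r(y)$ has variance
$g_r=\log r+O(1)$, and each coordinate of $\xi(y)$ has variance $g(y)=\ell+O(1)$.
Define
\[
 H_y=\big\{|\xi(y)-v(y)|<\rho\big\},\qquad
 A_y=H_y\cap\Big\{\Big|\xi_r(y)-\frac{g_r}{g(y)}\xi(y)\Big|\le\ell^{2/3}
 \text{ for all }r\Big\},
\]
and put $p_y=\P[H_y]$ and $w_y=v(y)/\ell$. Since $|w_y|\le2$, the formula for the
Gaussian density gives
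\begin{equation}\label{eq:onepoint}
 p_y\ge c\,\ell^{-N/2}k^{-|w_y|^2/2}\ge e^{-C\ell^{2/3}}k^{-|w_y|^2/2}.
\end{equation}

\emph{First moment.} The $O(\ell)$ vectors $\xi_r(y)-\frac{g_r}{g(y)}\xi(y)$ are
uncorrelated with $\xi(y)$, hence jointly independent of it. Their coordinates
have variance $O(\ell)$, so each vector has norm above $\ell^{2/3}$ with
probability at most $Ce^{-c\ell^{1/3}}$. Therefore $\P[A_y]\ge p_y/2$.

\emph{Second moment.} Let $x\ne y$ be in $S$, and let $r$ be the largest power of
$2$ with $r\le|x-y|_\infty$. Then $r\le k$ and $x\notin B_r(y)$. On $A_y$ we have
$|\xi_r(y)-w_y\log r|\le C\ell^{2/3}$, and so
\[
 w_y\cdot\xi_r(y)\ge|w_y|^2\log r-C\ell^{2/3}.
\]
The event in this display is independent of $H_x$. Since
$\E e^{w_y\cdot\xi_r(y)}\le Cr^{|w_y|^2/2}$, Markov's inequality bounds its
probability by $e^{C\ell^{2/3}}r^{-|w_y|^2/2}$. With \eqref{eq:onepoint} and
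$|w_y|\le2$, this yields
\[
 \frac{\P[A_x\cap A_y]}{p_xp_y}\le e^{C\ell^{2/3}}\Big(\frac kr\Big)^{|w_y|^2/2}
 \le e^{C\ell^{2/3}}\frac{k^2}{1\vee|x-y|_\infty^2}.
\]
By \eqref{eq:onepoint}, the final bound also holds when $x=y$.

Now let $Z=\sum_{y\in S}\ind_{A_y}/p_y$. We have $\E Z\ge|S|/2$. Since
$\sum_{y\in S}(1\vee|x-y|_\infty)^{-2}\le C\ell$, we also have
$\E Z^2\le|S|k^2e^{C\ell^{2/3}}$. The claim follows from
$\P[Z>0]\ge(\E Z)^2/\E Z^2$.
\end{proof}

\section{Entropic repulsion of the norm}\label{sec:repulsion}

In this section we write the conditioned field as a free field plus a shift, and
bound the norm of the shift from below.

\subsection{Warm-up: The cost of the conditioning and a coupling}

\begin{lemma}\label{lem:cost}
We have $\log\P_n[\Omega_n]\ge-(2\kappa+o(1))L^2$.
\end{lemma}

\begin{proof}
Choose a unit vector $\theta$ and $R>0$ such that
$I\subset\{z:z\cdot\theta<R\}$. Fix $a>2$ and $\delta>0$, take $u_n$ from
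Lemma~\ref{lem:cap}(a), and put $g=aLu_n\theta$. By \eqref{eq:diag} and a union
bound,
\[
 \P_n[\phi+g\notin\Omega_n]\le Cn^2\exp\Big(-\frac{(aL-R)^2}{2(L+C)}\Big)\to0 .
\]
The centered variable $\En(\phi,g)$ has variance $\En(g)=O(L^2)$, so it is at most
$L^{3/2}$ with probability tending to one. A change of variables now gives
\[
 \P_n[\Omega_n]=\E_n\big[\ind_{\{\phi+g\in\Omega_n\}}e^{-\En(\phi,g)-\En(g)/2}\big]
 \ge\tfrac12\exp\big(-L^{3/2}-\tfrac12a^2L^2\En(u_n)\big).
\]
Let $n\to\infty$, and then $a\downarrow2$ and $\delta\downarrow0$.
\end{proof}

Apply Theorem~\ref{thm:T2} to the GFF and the event $\Omega_n$. We obtain fields
$\hat\phi\sim\P_n[\,\cdot\mid\Omega_n]$ and $\phi\sim\P_n$ on one probability
space, and a random function $F$ vanishing outside $\Lambda_n$, such that
\begin{equation}\label{eq:coupling}
 \hat\phi=\phi+2LF,\qquad
 \E\,\En(F)\le\frac{-\log\P_n[\Omega_n]}{2L^2}\le\kappa+o(1).
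\end{equation}
From now on $\P$ and $\E$ refer to this coupling. We will use nothing about the
dependence between $\phi$ and $F$.

\subsection{Avoiding a ball forces a large shift}

\begin{proposition}\label{prop:large}
There are deterministic sets $K_n\subset D_n$ with $|D_n\setminus K_n|=o(n^2)$
such that, for every $\eps>0$,
\[
 \max_{x\in K_n}\P\big[|F(x)|\le1-\eps\big]\to0 .
\]
In particular, $\min_{x\in K_n}\E|F(x)|\ge1-o(1)$.
\end{proposition}

\begin{proof}
Tile $\Z^2$ by squares of side $s=\lfloor n/L^3\rfloor$. Let $K_n$ be the union of
the tiles $Q\subset D_n$ with $\E\,\En_Q(F)\le L^{-5}$. By \eqref{eq:coupling}, at
most $CL^5$ tiles violate this inequality, and they cover $O(n^2/L)$ sites. The
tiles that meet both $D_n$ and its complement cover $o(n^2)$ sites. Thus
$|D_n\setminus K_n|=o(n^2)$.

Choose $b$ and $\rho$ such that $I$ contains the open ball of center $b$ and
radius $2\rho$. Let $x$ lie in a tile $Q\subset K_n$. With probability $1-o(1)$,
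uniformly in $x$, both of the following hold:
\begin{enumerate}
\item[(i)] every $t$ with $|t|\le(2-\eps)L$ is at distance less than $\rho$ from
$\phi(Q)$;
\item[(ii)] $2L\max_{y\in Q}|F(y)-F(x)|<\rho$.
\end{enumerate}
Indeed, (i) is Theorem~\ref{thm:range}. By \eqref{eq:osc}, the left side of (ii)
has second moment at most $CL^4\,\E\,\En_Q(F)\le C/L$.

Suppose that (i) and (ii) hold and that $|F(x)|\le1-\eps$. Then $t=b-2LF(x)$ has
norm at most $(2-\eps)L$, so $|\phi(y)-t|<\rho$ for some $y\in Q$. It follows that
\[
 |\hat\phi(y)-b|\le|\phi(y)-t|+2L|F(y)-F(x)|<2\rho .
\]
Hence $\hat\phi(y)\in I$, which is impossible because $y\in D_n$.
\end{proof}

\section{Freezing of spins}\label{sec:freezing}

It remains to show that the shift is close to a single unit vector.

\begin{proposition}\label{prop:rigid}
We have $\E\,\En(F)\to\kappa$. Moreover, there is a random unit vector
$\Theta=\Theta_n$ such that $\sum_{x\in K_n}\E|F(x)-\Theta|^2=o(n^2)$.
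\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:repulsion} and~\ref{thm:freezing}
assuming Proposition~\ref{prop:rigid}]
The first assertion and \eqref{eq:coupling} give
$-\log\P_n[\Omega_n]/L^2\to2\kappa=\frac2\pi\cpc_\Lambda(D)$.

Let $X=\hat\phi/(2L)=F+\phi/(2L)$. Since $\E|\phi(x)|^2\le CL$, there are positive
numbers $\delta_n\to0$ with $\sum_{x\in K_n}\E|X(x)-\Theta|^2\le\delta_n^2n^2$.
The set
\[
 \tilde D_n=\big\{x\in K_n:\E|X(x)-\Theta|^2\le\delta_n\big\}
\]
omits at most $\delta_nn^2$ sites of $K_n$, and hence $o(n^2)$ sites of $D_n$.
For every $z\in\R^N\setminus\{0\}$,
\[
 \big||z|-1\big|\le|z-\Theta|\qquad\text{and}\qquad
 \Big|\frac z{|z|}-\Theta\Big|\le2|z-\Theta|.
\]
For $x\in\tilde D_n$, the first inequality gives
$\P\big[\big||\hat\phi(x)|/L-2\big|\ge\beta\big]\le4\delta_n/\beta^2$. This proves
Theorem~\ref{thm:repulsion}. For $x,y\in\tilde D_n$, the second gives
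\[
 \E\bigg[\frac{\hat\phi(x)}{|\hat\phi(x)|}\cdot
 \frac{\hat\phi(y)}{|\hat\phi(y)|}\bigg]
 =1-\frac12\,\E\bigg|\frac{X(x)}{|X(x)|}-\frac{X(y)}{|X(y)|}\bigg|^2
 \ge1-8\delta_n .
\]
This proves Theorem~\ref{thm:freezing}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $u(x)$ be the probability that simple random walk from $x$ visits $K_n$ before
leaving $\Lambda_n$. Let $\mu(x)=\frac1{2\pi}\sum_{y\sim x}(u(x)-u(y))$, for
$x\in\Lambda_n$, be the equilibrium measure of $K_n$. It is non-negative and
supported on $K_n$, and $G\mu=u$ equals $1$ on $K_n$. By \eqref{eq:duality},
\[
 \kappa_n:=\sum_x\mu(x)=\sum_{x,y}\mu(x)\mu(y)G(x,y)=\En(u),
\]
and $\liminf\kappa_n\ge\kappa>0$ by Lemma~\ref{lem:cap}(b).

Put $\sigma(x)=F(x)/|F(x)|$, with a fixed unit vector as its value when $F(x)=0$,
and let $J=G(\mu\sigma)$. Expand $\En(F-J)$ using \eqref{eq:duality} and
$\sigma(x)\cdot\sigma(y)=1-\frac12|\sigma(x)-\sigma(y)|^2$. The result is
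\begin{equation}\label{eq:identity}
 \En(F-J)+\frac12\sum_{x,y}\mu(x)\mu(y)G(x,y)\,|\sigma(x)-\sigma(y)|^2
 =\En(F)-2\sum_x\mu(x)|F(x)|+\kappa_n .
\end{equation}
By Proposition~\ref{prop:large} and then \eqref{eq:coupling}, the expectation of
the right side is at most
\[
 \E\,\En(F)-(1-o(1))\kappa_n\le\E\,\En(F)-\kappa+o(1)\le o(1).
\]
Both terms on the left of \eqref{eq:identity} are non-negative. Hence
$\E\,\En(F)\to\kappa$, and both terms have expectation $o(1)$.

For the first term, \eqref{eq:poincare} gives
$\sum_x\E|F(x)-J(x)|^2=o(n^2)$. For the second, recall that $G\ge c$ on
$K_n\times K_n$ by \eqref{eq:green}, and that $\kappa_n\ge c$. By averaging, there
is a deterministic $z\in K_n$ such that $\Theta=\sigma(z)$ satisfies
\[
 \sum_y\mu(y)\,\E|\sigma(y)-\Theta|^2=o(1).
\]
For $x\in K_n$, the weights $G(x,y)\mu(y)$ sum to one over $y$, and $J(x)$ is the
corresponding average of $\sigma$. Jensen's inequality and \eqref{eq:green} give
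\[
 \sum_{x\in K_n}\E|J(x)-\Theta|^2
 \le\sum_y\Big(\sum_xG(x,y)\Big)\mu(y)\,\E|\sigma(y)-\Theta|^2=o(n^2).
\]
The bounds on $F-J$ and $J-\Theta$ together complete the proof.
\end{proof}

\end{document}
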